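\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dtv}{d_{\operatorname{TV}}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{The exact rate of hitting time mixing for random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shuffle $n$ cards by repeatedly swapping two cards chosen independently and uniformly, and stop as soon as every card has been chosen. How far from random is the deck?

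Jain and Sawhney showed that the total variation distance to uniformity is at most $\exp(-(\log n)^{1/2+o(1)})$. We show that it equals $\kappa(\log n)/n+O(1/n)$ for an explicit constant $\kappa=0.6100\ldots$. We also settle a conjecture of N.~Berestycki on the permutation induced on the giant component after $cn/2$ swaps, $c>1$. This permutation is asymptotically uniform if $c\to\infty$, but not for any fixed $c$, and we identify its law in total variation in both cases. Both results come from an exact formula which expresses the law of the walk, on the event that its graph is connected, as an integral over a polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $(i_1,j_1),(i_2,j_2),\dots$ be independent uniform elements of $[n]^2$. The random transposition walk on the symmetric group $\Sym_n$ is defined by $X_0=\operatorname{id}$ and $X_t=X_{t-1}\cdot(i_t\,j_t)$, where $(i\,i)$ denotes the identity. We say that step $t$ \emph{touches} the cards $i_t$ and $j_t$, and we let
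\[\tau=\min\{t:\{i_1,j_1,\dots,i_t,j_t\}=[n]\}.\]
Write $U_n$ for the uniform measure on $\Sym_n$, and $\dtv(\mu,\nu)=\frac12\sum_x|\mu(x)-\nu(x)|$ for the total variation distance.

An untouched card is a fixed point, while a uniform permutation has no fixed point with probability about $1/e$. So the deck is not mixed before time $\tau$. Berestycki conjectured that it is mixed at time $\tau$ (see \cite[Conjecture~1.2]{Tey20}), and Jain and Sawhney \cite[Theorem~1.1]{JS24} proved this in the form
\begin{equation}\label{eq:JS}
\dtv(X_\tau,U_n)\le\exp\big(-(\log n)^{1/2+o(1)}\big).
\end{equation}
Our main result determines this distance asymptotically, together with the leading correction to the law of $X_\tau$. Let $N_k(\sigma)$ denote the number of $k$-cycles of $\sigma$, and let $Z_1,Z_2,\dots$ be independent with $Z_k\sim\Pois(1/k)$.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:expansion}
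\sum_{\sigma\in\Sym_n}\bigg|\PP[X_\tau=\sigma]-\frac1{n!}\Big(1+\frac{\log n}{2n}\big(4N_2(\sigma)-N_1(\sigma)-1\big)\Big)\bigg|=O\Big(\frac1n\Big).
\end{equation}
Consequently,
\[\dtv(X_\tau,U_n)=\kappa\,\frac{\log n}{n}+O\Big(\frac1n\Big),\qquad\text{where}\quad\kappa=\frac14\,\EE|4Z_2-Z_1-1|=0.6100\ldots.\]
\end{theorem}

\subsection{Background and additional results}
Diaconis and Shahshahani \cite{DS81} proved that the walk has cutoff at time $\frac12n\log n$, and Teyssier \cite{Tey20} found the limit profile; see \cite{BSZ11,BS19,Tey26} for other conjugacy classes. The proof of \eqref{eq:JS} approximates the law of $X_t$ slightly before the cutoff time and then runs a version of Broder's marking argument. This strategy has since been carried out for random $k$-cycles by Shang, Shen, Zeng and Zhang \cite{SSZZ26}, and for star transpositions by Vanshika Jain and Nestoridi \cite{JN26}. To our knowledge, \eqref{eq:JS} has remained the best bound for random transpositions.

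Our second result concerns much earlier times. Let $G_t$ be the multigraph on $[n]$ with edges $\{i_s,j_s\}$, $s\le t$, and let $C_t$ be the vertex set of its largest component (with ties broken arbitrarily). Suppose that $2t/n\to c>1$. Then $|C_t|$ is about $\rho n$, where $\rho\in(0,1)$ solves $1-\rho=e^{-c\rho}$. Schramm \cite{Sch05} proved that the longest cycles of $X_t|_{C_t}$, after rescaling, are distributed as in a uniform permutation. Berestycki conjectured that, given $C_t$, the whole permutation $X_t|_{C_t}$ is asymptotically uniform in total variation whenever $t\ge cn/2$ with $c>1$ (see \cite[Conjecture~1.3]{Tey20}). Jain and Sawhney \cite[Theorem~1.4]{JS24} proved this, with error $n^{-1+o(1)}$, when $|t-\frac12n\log n|\le(\frac14-o(1))n\log\log n$.

We determine the law of $X_t|_{C_t}$ in the whole range of the conjecture. Put $c_*=c(1-\rho)<1$, let $\Gamma_k$ be a sum of $k$ independent standard exponential variables, and define
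\[\theta_k=\PP[kc_*<\Gamma_k<kc],\qquad W(\sigma)=\prod_{k\ge1}\theta_k^{N_k(\sigma)}.\]
For $c=\infty$ we set $\rho=1$, $c_*=0$ and $\theta_k=1$. For a finite set $A$, let $U_A$ be the uniform measure on $\Sym_A$ and let $U_A^c$ be the probability measure on $\Sym_A$ proportional to $W$.

\begin{theorem}\label{thm:giant}
Suppose that $2t/n\to c\in(1,\infty]$, and let $\mathcal L_t$ be the conditional law of $X_t|_{C_t}$ given $C_t$. Then, in probability,
\[\dtv(\mathcal L_t,U^c_{C_t})\to0\qquad\text{and}\qquad\dtv(\mathcal L_t,U_{C_t})\to\dtv\Big(\bigotimes_{k\ge1}\Pois(\theta_k/k),\ \bigotimes_{k\ge1}\Pois(1/k)\Big).\]
In particular, Berestycki's conjecture holds when $t/n\to\infty$, and it fails for every finite $c>1$.
\end{theorem}

\begin{remark}
For finite $c$, the number of fixed points in the giant component is asymptotically Poisson with mean $\theta_1=e^{-c_*}-e^{-c}<1$. The failure of the conjecture therefore does not depend on how the conditioning is interpreted. We do not obtain a rate of convergence in Theorem~\ref{thm:giant}.
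\end{remark}

Both theorems rest on an identity for the walk in continuous time. Take $m$ cards, and let each ordered pair of cards ring at rate $1/2$. Thus two distinct cards are swapped at rate $1$, and each card receives loops at rate $1/2$. Write $X(\beta)$ and $G(\beta)$ for the permutation and the multigraph at time $\beta$. Let $Y$ be uniform on the simplex $\{y\in\mathbb R_{\ge0}^m:y_1+\dots+y_m=1\}$, write $Y(S)=\sum_{i\in S}Y_i$, and define
\[R_\beta(\sigma)=\PP\bigg[Y(S)\le\frac{1-e^{-\beta|S|}}{1-e^{-\beta m}}\ \text{ for all }S\subseteq[m]\text{ with }\sigma(S)=S\bigg].\]

\begin{theorem}\label{thm:exact}
For all $m\ge1$, $\beta>0$ and $\sigma\in\Sym_m$,
\[\PP[X(\beta)=\sigma\text{ and }G(\beta)\text{ is connected}]=\frac{(1-e^{-\beta m})^{m-1}}{m!}\,R_\beta(\sigma).\]
\end{theorem}

The left hand side is, up to normalization, the generating function of the simple Hurwitz numbers of all genera with ramification profile given by $\sigma$. If $\sigma$ is an $m$-cycle then $R_\beta(\sigma)=1$, and the formula is classical \cite{Jac88,SSV97}. For general $\sigma$, formulas with alternating signs are well known \cite{Oko00,OP06}, and Louf and Teyssier \cite{LT26} recently found asymptotics for products of at least $m\log m+\omega(m)$ transpositions. The point of Theorem~\ref{thm:exact} is that $R_\beta(\sigma)$ is a probability, so that no cancellation remains to be controlled. We have not found this formula in the literature. Its shape was suggested by the incomplete beta integral in the formula of Berestycki and Kozma \cite{BK15} for the expected number of $k$-cycles.

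\subsection{Proof outline}
The first step is to prove Theorem~\ref{thm:exact}. The character formula for the walk can be written as a coefficient of a Cauchy determinant, and imposing connectivity keeps only the cyclic terms of the determinant. This much is known. We then cut each cycle into paths and rescale the variables. The resulting sum over paths is Brion's formula for an integral over a generalized permutohedron.

The second step is to estimate $R_\beta$. A uniform permutation has, on average, exactly one invariant set of each size, and the constraint attached to a set $S$ fails with probability exponentially small in $\min(|S|,m-|S|)$. Hence only short cycles matter. When $\beta m$ is bounded, a $k$-cycle contributes the factor $\theta_k$. When $\beta m\approx\log m$, only fixed points contribute at the precision we need.

The third step is to return to the original walk. For Theorem~\ref{thm:main} we condition on the graph just before time $\tau$. Three configurations matter, and each leads to a beta integral. No marking scheme is needed. For Theorem~\ref{thm:giant} we pass from continuous time to a fixed number of steps by the saddle point method. The necessary bound at complex times also comes from the polytope.

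\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Implicit constants may depend on $c$. We let $\EE_m$ denote the average over $\sigma\in\Sym_m$ and put $\|F\|_1=\EE_m|F|$. A function on a symmetric group whose norm is $O(\delta)$ is denoted by $O_1(\delta)$. The number of cycles of $\sigma$ is $\ell=\ell(\sigma)$. We use that $\EE_mN_k=1/k$ for $k\le m$, that $\EE_mN_k^2=O(1)$, and that for fixed $K$ the law of $(N_1,\dots,N_K)$ under $U_m$ is within total variation distance $O_K(1/m)$ of the law of $(Z_1,\dots,Z_K)$ \cite{AT92}.

\subsection{Organization}
In Section~\ref{sec:reduction} we deduce Theorems~\ref{thm:main} and~\ref{thm:giant} from Theorem~\ref{thm:exact} and a bound at complex times, Lemma~\ref{lem:complex}. These two statements are proved in Section~\ref{sec:exact}, which does not depend on Section~\ref{sec:reduction}.

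\section{Reduction to an exact formula at a fixed time}\label{sec:reduction}

\subsection{Estimates for $R_\beta$}
Throughout this section, we write
\[b=\beta m,\qquad f(y)=\frac{1-e^{-\beta y}}{1-e^{-b}},\qquad\eta_k=\PP\big[Y([k])>f(k)\big]\quad(1\le k\le m-1).\]
A given $k$-set is invariant under a uniform permutation with probability $\binom mk^{-1}$. By the union bound, discarding from the definition of $R_\beta$ all constraints with $|S|$ in a set $\mathcal K$ changes $R_\beta$ by at most $\sum_{k\in\mathcal K}\eta_k$ in the norm $\|\cdot\|_1$.

Since $Y([k])$ is distributed as the $k$-th smallest of $m-1$ independent uniform variables on $[0,1]$,
\[\eta_k=\PP[\Bin(m-1,f(k))<k],\qquad\eta_{m-k}=\PP[\Bin(m-1,1-f(m-k))\ge k].\]
Let $I(x)=x-1-\log x$. The Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\eta_k\le e^{-kI(x_k)},\quad\eta_{m-k}\le e^{-kI(x_k')},\qquad x_k=\frac{(m-1)f(k)}{k},\quad x_k'=\frac{(m-1)(1-f(m-k))}{k},
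\end{equation}
provided that $x_k\ge1\ge x_k'$.

\begin{lemma}\label{lem:tail}
For every $b_0>0$ there is $\delta>0$ such that, if $m$ is large and $b\ge b_0$, then $\eta_k,\eta_{m-k}\le e^{-\delta k}$ for all $1\le k\le m/2$.
\end{lemma}
\begin{proof}
The function $f$ is concave, with $f(0)=0$, $f(m)=1$ and $f(m/2)=1/(1+e^{-b/2})$. Hence, for $k\le m/2$,
\begin{equation}\label{eq:concave}
x_k\ge\frac{m-1}{m}\cdot\frac{2}{1+e^{-b/2}},\qquad x_k'\le\frac2{1+e^{b/2}}.
\end{equation}
For large $m$, these bounds lie above and below $1$ respectively, by margins depending only on $b_0$. Now apply \eqref{eq:chernoff}.
\end{proof}

The next lemma covers the times relevant to Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:late}
Uniformly for $0.9\log m\le b\le3\log m$,
\[R_\beta=1-be^{-b}N_1+O_1(e^{-b}+1/m).\]
\end{lemma}
\begin{proof}
Uniformly for $k\le(\log m)^2$, we have $x_k\sim b$ and $x_k'\sim be^{-b}$. Therefore $I(x_k)\sim I(x_k')\sim b$, and \eqref{eq:chernoff} gives $\eta_k,\eta_{m-k}\le m^{-0.8k}$ for large $m$. Using Lemma~\ref{lem:tail} for larger $k$, we obtain $\sum_{k=2}^{m-2}\eta_k=O(1/m)$. So we need only keep the constraints with $|S|\in\{1,m-1\}$. They say that
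\[1-f(m-1)\le Y_i\le f(1)\qquad\text{for every fixed point }i\text{ of }\sigma.\]
For a given $i$, this fails with probability $\eta_1+\eta_{m-1}$. Here
\[\eta_1=(1-f(1))^{m-1}\le e^{-\beta(m-1)}=O(e^{-b}),\qquad\eta_{m-1}=1-\Big(1-\frac{e^\beta-1}{e^b-1}\Big)^{m-1}=be^{-b}+O(e^{-b}).\]
The density of $(Y_1,Y_2)$ at $(x,y)$ is $(m-1)(m-2)(1-x-y)^{m-3}\le m^2e^{-(m-3)(x+y)}$. Hence the condition fails at two given points with probability at most
\[\Big(m(1-f(m-1))+\frac m{m-3}e^{-(m-3)f(1)}\Big)^2=O(b^2e^{-2b})=O(1/m).\]
The lemma follows from the Bonferroni inequalities and $\EE_mN_1^2=O(1)$.
\end{proof}

For Theorem~\ref{thm:giant} we need the following counterpart.

\begin{lemma}\label{lem:early}
Let $c\in(1,\infty]$, and suppose that $m\to\infty$ and $b\to c\rho$. Then $\|R_\beta-W\|_1\to0$. Moreover, the law of $W$ under $U_m$ converges to that of $W_\infty=\prod_k\theta_k^{Z_k}$, and $\EE W_\infty>0$.
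\end{lemma}
\begin{proof}
Let $W^K=\prod_{k\le K}\theta_k^{N_k}$. Since $c_*<1<c$, the numbers $1-\theta_k$ decay exponentially. So $\|W-W^K\|_1\le\sum_{k>K}(1-\theta_k)/k$ tends to $0$ as $K\to\infty$, uniformly in $m$. The same bound holds for the truncation of $W_\infty$. This proves the convergence in law, and $\EE W_\infty=\exp(-\sum_k(1-\theta_k)/k)>0$.

Let $R^K_\beta$ be obtained by keeping only the constraints with $\min(|S|,m-|S|)\le K$. By Lemma~\ref{lem:tail}, $\|R_\beta-R_\beta^K\|_1=O(e^{-\delta K})$. It therefore suffices to show that $\|R^K_\beta-W^K\|_1\to0$ for fixed $K$. The constraints that we kept say that
\begin{equation}\label{eq:short}
m\big(1-f(m-|S|)\big)\le mY(S)\le mf(|S|)
\end{equation}
for all invariant $S$ with $1\le|S|\le K$. For fixed $k$, we have $mf(k)\to kc$ and $m(1-f(m-k))\to kc_*$. For finite $c$ this follows from $e^{-b}\to1-\rho$. For $c=\infty$ it follows from $f(k)\ge1-e^{-bk/m}$ and \eqref{eq:concave}.

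Fix the values of $N_1,\dots,N_K$, which determine $R_\beta^K$. Any bounded number of coordinates of $mY$ converge in law to independent standard exponentials. So the variables $mY(S)$, for $S$ a cycle of length at most $K$, converge to independent copies of $\Gamma_{|S|}$. In the limit, the bounds in \eqref{eq:short} are linear in $|S|$, and hence the constraints for single cycles imply those for their unions. Thus $R_\beta^K\to W^K$ for each fixed value of $(N_1,\dots,N_K)$. This vector is tight and both functions are bounded by $1$, which completes the proof.
\end{proof}

\subsection{The hitting time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law of the stopped permutation is unchanged if we run the walk in continuous time. Put $\eps=(\log n)/n$. For $j\in\{0,1,2\}$, let $m=n-1-j$, and let $\mathcal E_j$ be the event that the following conditions hold.
\begin{itemize}
\item Just before the final step, exactly one card $v$ is untouched, and $[n]\setminus\{v\}$ is the disjoint union of a component $A$ of size $m$ and a set $J$ of size $j$.
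\item If $j=1$, the card in $J$ has received a loop. If $j=2$, the two cards in $J$ have been swapped exactly once.
\item The final step swaps $v$ with a card $u\in A$.
\end{itemize}
For large $n$ these three events are disjoint. We compute the law of $X_\tau$ on each of them. The computation will show that their union has probability $1-O(1/n)$.

\medskip\noindent\textbf{Before the final step.}
Fix $v$ and $J$. At time $\beta$, the card $v$ is untouched with probability $e^{-\beta(n-1/2)}$, and there is no edge between $J$ and $A$ with probability $e^{-\beta jm}$. The condition inside $J$ holds with probability $a_j(\beta)$, where
\[a_0(\beta)=1,\qquad a_1(\beta)=1-e^{-\beta/2},\qquad a_2(\beta)=\beta e^{-\beta}.\]
These events involve disjoint sets of clocks, none of them inside $A$. Swaps of $v$ with a card of $A$ occur at rate $m$. Identify $A$ with $[m]$, and let $F_j(\sigma)/m!$ be the probability that $\mathcal E_j$ holds and that the permutation of $A$ just before the final step is $\sigma$. By Theorem~\ref{thm:exact},
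\[F_j=n\binom{n-1}{j}\int_0^\infty m\,a_j(\beta)\,e^{-\beta(n-1/2+jm)}(1-e^{-\beta m})^{m-1}R_\beta\,d\beta.\]
Substitute $x=e^{-\beta m}$. The $\operatorname{Beta}(j+1,m)$ density is $m\binom{n-1}jx^j(1-x)^{m-1}$, so
\begin{equation}\label{eq:Fj}
F_j=\frac nm\,\EE\big[a_j(\beta)e^{-(j+1/2)\beta}R_\beta\big],\qquad\text{where }e^{-b}=e^{-\beta m}=x\sim\operatorname{Beta}(j+1,m).
\end{equation}
The variable $mx$ has mean $j+1+O(1/n)$ and density $O(y^je^{-y/2})$ at $y$. Since $b=\log m-\log(mx)$, it follows that
\[\EE\beta=\eps+O(1/n),\qquad\EE\beta^2=O(1/n),\qquad\EE e^{-b}=O(1/n),\qquad\EE[be^{-b}]=(j+1)\eps+O(1/n),\]
and that $b$ lies outside the range of Lemma~\ref{lem:late} with probability $O(n^{-2})$. Outside that range, the error term in the lemma has norm at most $2$. For $j=0,1,2$ respectively, the factor $a_j(\beta)e^{-(j+1/2)\beta}$ equals $1-\beta/2$, $\beta/2$ and $\beta$, up to an error $O(\beta^2)$. Also $\beta\cdot be^{-b}\le1/m$ always. Inserting Lemma~\ref{lem:late} in \eqref{eq:Fj} therefore gives
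\begin{equation}\label{eq:three}
F_0=1-\frac\eps2-\eps N_1+O_1(1/n),\qquad F_1=\frac\eps2+O_1(1/n),\qquad F_2=\eps+O_1(1/n).
\end{equation}

\medskip\noindent\textbf{The final step.}
The card $u$ is uniform in $A$ and independent of $\sigma$. The map $(\sigma,u)\mapsto\sigma\cdot(v\,u)$ is a bijection from $\Sym_A\times A$ to the set of permutations of $A\cup\{v\}$ that move $v$. So, in terms of densities with respect to the uniform measures on $\Sym_A$ and $\Sym_{A\cup\{v\}}$, the final step sends $1$ to $1+O_1(1/n)$. It changes the number of fixed points only if $\sigma(u)=u$, in which case that number drops by one. Hence it also sends $N_1$ to $N_1+O_1(1/n)$. Being a Markov kernel, it does not increase the norm of the error terms in \eqref{eq:three}.

It remains to average over $J$, which is uniform by symmetry. The uniform measure on the permutations fixing a card $w$ has density $n\mathbf 1[\sigma(w)=w]$ with respect to $U_n$. The average of this density over $w$ is $N_1$. The uniform measure on the permutations with a given $2$-cycle has density $n(n-1)$ on its support, and the average over the $\binom n2$ possible $2$-cycles is $2N_2$. Altogether,
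\begin{align*}
n!\,\PP[X_\tau=\cdot\,,\ \mathcal E_0\cup\mathcal E_1\cup\mathcal E_2]&=\Big(1-\frac\eps2-\eps N_1\Big)+\frac\eps2N_1+2\eps N_2+O_1(1/n)\\
&=1+\frac\eps2(4N_2-N_1-1)+O_1(1/n).
\end{align*}
Since $\EE_n[4N_2-N_1-1]=0$, averaging this identity shows that $\PP[\mathcal E_0\cup\mathcal E_1\cup\mathcal E_2]=1-O(1/n)$. This proves \eqref{eq:expansion}.

Finally, the Poisson approximation of $(N_1,N_2)$ and the Cauchy--Schwarz inequality give $\EE_n|4N_2-N_1-1|=4\kappa+O(n^{-1/2})$, which yields the second assertion.
\end{proof}

\subsection{Passing to a fixed number of steps}
For $\sigma\in\Sym_m$, let $h_r(\sigma)$ be the number of sequences of $r$ (non-identity) transpositions whose product is $\sigma$ and which form a connected multigraph on $[m]$. Define the entire function
\[\Phi_\sigma(z)=\sum_{r\ge0}h_r(\sigma)\frac{z^r}{r!}.\]
The left hand side of Theorem~\ref{thm:exact} equals $e^{-\beta\binom m2}\Phi_\sigma(\beta)$. So the theorem says that
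\begin{equation}\label{eq:sinh}
m!\,\Phi_\sigma(\beta)=(2\sinh(\beta m/2))^{m-1}R_\beta(\sigma)\qquad(\beta>0).
\end{equation}
We also need a bound away from the real axis, whose proof is deferred to Section~\ref{sec:complex}.

\begin{lemma}\label{lem:complex}
Let $\sigma\in\Sym_m$ have $\ell$ cycles. If $a>0$ and $z\in\mathbb C$ satisfies $|\operatorname{Re}z|\le a$, then
\[|\Phi_\sigma(z)|\le(|z|/a)^{m+\ell-2}\,\Phi_\sigma(a).\]
\end{lemma}

\begin{proposition}\label{prop:component}
Suppose that $2t/n\to c\in(1,\infty]$, that $m\le n$ and that $m/n\to\rho$. Conditionally on $[m]$ being a component of $G_t$, the law of $X_t|_{[m]}$ is within total variation distance $o(1)$ of $U^c_{[m]}$.
\end{proposition}
\begin{proof}
Let $\Lambda=\binom{n-m}2+\frac n2$. If $[m]$ is a component, then each step is either a swap of two distinct cards of $[m]$, or one of the $2\Lambda$ ordered pairs which are loops or lie outside $[m]$. So the number of sequences of $t$ steps for which $[m]$ is a component and $X_t|_{[m]}=\sigma$ is
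\[\sum_r\binom tr2^rh_r(\sigma)(2\Lambda)^{t-r}=2^t\,t!\,Q(\sigma),\qquad Q(\sigma)=[z^t]\,\Phi_\sigma(z)e^{\Lambda z}.\]
Take any sequence of functions $\psi:\Sym_m\to[-1,1]$. We will show that
\begin{equation}\label{eq:goal}
\sum_\sigma\psi(\sigma)Q(\sigma)=M\big(\EE_m[\psi W]+o(1)\big),
\end{equation}
where $M>0$ does not depend on $\psi$. By Lemma~\ref{lem:early}, $\EE_mW$ is bounded away from zero. So dividing \eqref{eq:goal} by its case $\psi=1$ proves the proposition.

\medskip\noindent\textbf{The saddle point.}
Let $\Psi(z)=(2\sinh(mz/2))^{m-1}e^{\Lambda z}$ and $H(y)=\log\Psi(e^y)$. We choose $\beta$, and with it $b=\beta m$, so that
\begin{equation}\label{eq:saddle}
H'(\log\beta)=(m-1)\frac b2\coth\frac b2+\Lambda\beta=t.
\end{equation}
The middle expression is increasing in $b$. For finite $c$, after division by $n/2$, it converges to the strictly increasing function $b(\rho\coth(b/2)+(1-\rho)^2/\rho)$. This function equals $c$ at $b=c\rho$, because $\coth(c\rho/2)=(2-\rho)/\rho$. So \eqref{eq:saddle} has a solution for large $n$, with $b\to c\rho$ and $\Lambda\beta\asymp n$. For $c=\infty$ we have $m\sim n$ and $\Lambda=o(n^2)$, so the solution satisfies $b\sim2t/n\to\infty$ and $\Lambda\beta\ge b/2$. In both cases,
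\[b\to c\rho,\qquad t\asymp bm,\qquad\Lambda\beta\to\infty.\]
Next,
\[H''(\log\beta)=(m-1)\Big(\frac b2\coth\frac b2-\frac{(b/2)^2}{\sinh^2(b/2)}\Big)+\Lambda\beta.\]
The bracket is positive, and is asymptotic to $b/2$ as $b\to\infty$. Hence there is a constant $V\in(0,\infty)$ such that $H''(\log\beta+o(1))/t\to V$. By Taylor's theorem, locally uniformly for real $\zeta$,
\begin{equation}\label{eq:gauss}
\frac{\Psi(\beta e^{\zeta/\sqrt t})}{\Psi(\beta)}\,e^{-\zeta\sqrt t}\to e^{V\zeta^2/2}.
\end{equation}

\medskip\noindent\textbf{Near the saddle point.}
Define the entire function
\[F(\zeta)=\frac{e^{\Lambda z}e^{-\zeta\sqrt t}}{\Psi(\beta)}\sum_\sigma\psi(\sigma)\Phi_\sigma(z),\qquad z=\beta e^{\zeta/\sqrt t}.\]
By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\sum_\sigma\psi(\sigma)Q(\sigma)=\frac{\Psi(\beta)}{2\pi\beta^t\sqrt t}\int_{-\pi\sqrt t}^{\pi\sqrt t}F(iy)\,dy.
\end{equation}
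For fixed real $\zeta$ we have $mz\to c\rho$. So \eqref{eq:sinh}, \eqref{eq:gauss} and Lemma~\ref{lem:early} give
\begin{equation}\label{eq:vitali}
F(\zeta)-e^{V\zeta^2/2}\,\EE_m[\psi W]\to0.
\end{equation}
The series $\Phi_\sigma(z)e^{\Lambda z}$ has nonnegative coefficients, and $R_{|z|}\le1$. Hence for complex $\zeta$, the modulus $|F(\zeta)|$ is at most the left hand side of \eqref{eq:gauss} evaluated at $\operatorname{Re}\zeta$. The functions $F$ are thus locally bounded, uniformly in $n$. By Vitali's theorem, \eqref{eq:vitali} holds locally uniformly on $\mathbb C$.

\medskip\noindent\textbf{Away from the saddle point.}
Let $z=\pm\beta e^{i\phi}$ with $|\phi|\le\pi/2$, and put $r=\max(\cos\phi,1/2)$. Lemma~\ref{lem:complex} with $a=r\beta$, together with \eqref{eq:sinh}, gives
\[\sum_\sigma|\Phi_\sigma(z)|\le\Big(\frac{2\sinh(rb/2)}{r}\Big)^{m-1}\EE_m\big[r^{-(\ell-1)}\big].\]
The generating function of the number of cycles gives
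\[\EE_m\big[r^{-(\ell-1)}\big]=\prod_{i=2}^m\Big(1+\frac{r^{-1}-1}{i}\Big)\le m^{2(1-r)}.\]
Since $b$ is bounded away from zero, we also have, for $1/2\le s\le1$,
\[\frac d{ds}\log\frac{\sinh(sb/2)}{s}=\frac1s\Big(\frac{sb}2\coth\frac{sb}2-1\Big)\gtrsim b.\]
As $1-r\gtrsim\phi^2$ and $bm\asymp t$, there is therefore a constant $\delta>0$ such that, for large $n$,
\[\sum_\sigma|\Phi_\sigma(z)|\le(2\sinh(b/2))^{m-1}e^{-\delta t\phi^2}.\]
On the right half of the circle, $|e^{\Lambda z}|\le e^{\Lambda\beta}$, so $|F(iy)|\le e^{-\delta y^2}$ for $|y|\le\pi\sqrt t/2$. On the left half, $|e^{\Lambda z}|\le1$, so this half contributes $O(e^{-\Lambda\beta})=o(1)$ to the integral in \eqref{eq:cauchy}. By \eqref{eq:vitali} and dominated convergence, the integral equals $\sqrt{2\pi/V}\,\EE_m[\psi W]+o(1)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
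By the Erd\H{o}s--R\'enyi theorem \cite{ER60}, there is a sequence $\delta_n\to0$ such that, with probability $1-o(1)$, we have $\big||C_t|-\rho n\big|\le\delta_nn$ and every other component has at most $\delta_nn$ vertices. (For finite $c$, removing loops and repeated edges from $G_t$ leaves a uniform random graph with $(1+o(1))t$ edges. The case $c=\infty$ follows by monotonicity.)

Let $\mathcal F$ be the family of sets $A\subseteq[n]$ with $\big||A|-\rho n\big|\le\delta_nn$, and let $\mathcal C_A$ be the event that $A$ is a component. At most $2/\rho$ of these events, for $A\in\mathcal F$, can hold at once. Therefore
\[\PP[C_t\notin\mathcal F]=o(1),\qquad\sum_{A\in\mathcal F}\PP[\mathcal C_A]=O(1),\qquad\sum_{A\in\mathcal F}\PP[\mathcal C_A,\ C_t\ne A]=o(1).\]
Proposition~\ref{prop:component} holds along every admissible sequence $m$, and hence uniformly over $A\in\mathcal F$. It follows that
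\[2\,\EE\,\dtv(\mathcal L_t,U_{C_t}^c)\le o(1)+\sum_{A\in\mathcal F}\sum_{\sigma\in\Sym_A}\Big|\PP[\mathcal C_A,\ X_t|_A=\sigma]-\PP[\mathcal C_A]\,U_A^c(\sigma)\Big|=o(1).\]
This is the first assertion. For the second, Lemma~\ref{lem:early} gives, as $m\to\infty$,
\[\dtv(U^c_{[m]},U_m)=\frac12\,\EE_m\Big|\frac W{\EE_mW}-1\Big|\to\frac12\,\EE\Big|\frac{W_\infty}{\EE W_\infty}-1\Big|,\]
and $W_\infty/\EE W_\infty$ is the density of $\bigotimes_k\Pois(\theta_k/k)$ with respect to $\bigotimes_k\Pois(1/k)$. The limit is $0$ if $c=\infty$. If $c<\infty$ it is positive, since $\theta_1<1$.
\end{proof}

\section{Computing the distribution at a fixed time}\label{sec:exact}

Fix $\beta>0$ and a permutation $\sigma\in\Sym_m$ with cycle lengths $\mu=(\mu_1,\dots,\mu_\ell)$, listed in any order. We write $\Phi(\mu)=\Phi_\sigma(\beta)$, and we let $\Phi^\bullet(\mu)$ be the same series without the requirement of connectivity. Splitting a sequence of transpositions according to its components gives
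\begin{equation}\label{eq:components}
\Phi^\bullet(\mu)=\sum_{\Pi}\prod_{I\in\Pi}\Phi\big((\mu_i)_{i\in I}\big),
\end{equation}
where $\Pi$ ranges over the set partitions of $[\ell]$. By induction on $\ell$, these relations determine $\Phi$ from $\Phi^\bullet$. Put
\[q_i=e^{-\beta\mu_i},\qquad L(z)=\sum_{i=1}^\ell(1-q_i)z_i.\]
The symbol $[z^{\mu-1}]$ denotes the coefficient of $\prod_iz_i^{\mu_i-1}$ in the Laurent expansion in the region $|z_1|\ll|z_2|\ll\dots\ll|z_\ell|$. Multiplying the variables by nonzero constants does not change the way in which an expression is expanded.

\subsection{A determinantal formula}
The following lemma is a form of the operator formalism for Hurwitz numbers \cite{Oko00,OP06}. For completeness we include a proof, which uses difference operators in the manner of Borodin and Corwin \cite{BC14}. For the facts on symmetric functions, see \cite[Chapter~I]{Mac95}.

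\begin{lemma}\label{lem:det}
We have
\[\Phi^\bullet(\mu)=e^{\beta\sum_i\binom{\mu_i}2}\,[z^{\mu-1}]\,e^{L(z)}\det\Big(\frac1{z_i-q_jz_j}\Big)_{i,j=1}^\ell.\]
\end{lemma}
\begin{proof}
The sum of all transpositions acts on the irreducible representation $\lambda\vdash m$ as the scalar $\ct(\lambda)$, the sum of the contents of the boxes of $\lambda$. Writing $d_\lambda$ and $\chi_\lambda$ for the dimension and the character, Fourier inversion gives
\[\Phi^\bullet(\mu)=\frac1{m!}\sum_{\lambda\vdash m}d_\lambda\chi_\lambda(\sigma)e^{\beta\ct(\lambda)}.\]
We work with symmetric polynomials in $x_1,\dots,x_m$. Let $s_\lambda$ be the Schur polynomials and $p_k$ the power sums. Let $\mathcal D$ be the linear operator with $\mathcal Ds_\lambda=e^{\beta\ct(\lambda)}s_\lambda$, and let $\ex$ be the homomorphism with $p_1\mapsto1$ and $p_2,\dots,p_m\mapsto0$. We have $\prod_ip_{\mu_i}=\sum_\lambda\chi_\lambda(\sigma)s_\lambda$, and $\ex(s_\lambda)=d_\lambda/m!$ for $\lambda\vdash m$. Hence
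\begin{equation}\label{eq:ops}
\Phi^\bullet(\mu)=\ex(\mathcal A_{\mu_\ell}\cdots\mathcal A_{\mu_1}1),\qquad\mathcal A_k=\mathcal D\,p_k\,\mathcal D^{-1}.
\end{equation}

Let $\Delta=\prod_{i<j}(x_i-x_j)$. The polynomial $\Delta s_\lambda$ is the antisymmetrization of $x^\alpha$, where $\alpha_j=\lambda_j+m-j$. Up to an additive constant independent of $\lambda$, we have $\ct(\lambda)=\sum_j\big(\binom{\alpha_j+1}2-m\alpha_j\big)$. This expression is symmetric in $\alpha$, and it increases by $k(\alpha_j-m)+\binom{k+1}2$ when $\alpha_j$ increases by $k$. So, with $q=e^{-\beta k}$ and for any symmetric polynomial $P$,
\begin{align*}
\mathcal A_kP&=e^{\beta\binom{k+1}2}q^m\,\Delta^{-1}\sum_jx_j^k\,(\Delta P)(x_1,\dots,x_j/q,\dots,x_m)\\
&=e^{\beta\binom k2}\sum_jx_j^k\prod_{i\ne j}\frac{x_j-qx_i}{x_j-x_i}\,P(x_1,\dots,x_j/q,\dots,x_m).
\end{align*}
We use the last expression to define $\mathcal A_k$ on symmetric functions that are analytic near the origin.

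Let $g$ be analytic and nonzero on a neighbourhood of the closed disc of radius $1/(qr)$ about $0$. For $|x_1|,\dots,|x_m|<1/r$, we then have
\[\mathcal A_k\prod_ig(x_i)=\frac{e^{\beta\binom k2}}{1-q}\oint_{|z|=r}\frac{g(1/(qz))}{g(1/z)}\prod_i\Big(g(x_i)\frac{1-qzx_i}{1-zx_i}\Big)\frac{dz}{2\pi i\,z^{k+1}}.\]
To see this, substitute $z=1/\xi$ and sum the residues at the points $\xi=x_j$. There is no pole at $\xi=0$, since $k\ge1$.

As a function of $x$, the integrand is again a product of the same form, so the formula can be iterated. We start with $g=1$ and use radii satisfying $r_i<q_jr_j$ for $i<j$. This expresses $\mathcal A_{\mu_\ell}\cdots\mathcal A_{\mu_1}1$ as
\[\prod_i\frac{e^{\beta\binom{\mu_i}2}}{1-q_i}\cdot[z^\mu]\prod_{i<j}\frac{(z_j-z_i)(q_jz_j-q_iz_i)}{(z_j-q_iz_i)(q_jz_j-z_i)}\cdot\exp\Big(\sum_{k\ge1}\frac{p_k}k\sum_i(1-q_i^k)z_i^k\Big).\]
Only the part of degree $m$ of the exponential contributes, so applying $\ex$ replaces the exponential by $e^{L(z)}$. Finally, Cauchy's determinant formula states that
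\[\det\Big(\frac1{z_i-q_jz_j}\Big)=\prod_i\frac1{(1-q_i)z_i}\prod_{i<j}\frac{(z_j-z_i)(q_jz_j-q_iz_i)}{(z_j-q_iz_i)(q_jz_j-z_i)}.\]
Together with \eqref{eq:ops}, this proves the lemma.
\end{proof}

\subsection{From cycles to paths}
For an ordering $w=(w_1,\dots,w_\ell)$ of $[\ell]$, put $Q_0=1$ and $Q_j=q_{w_1}\cdots q_{w_j}$. Let $x^w\in\mathbb R^\ell$ be the point whose coordinate of index $w_j$ is $Q_{j-1}-Q_j$.

\begin{lemma}\label{lem:paths}
We have
\[\Phi(\mu)=\frac{e^{\beta\binom m2}}m\,[u^{\mu-1}]\sum_w\frac{e^{\langle u,x^w\rangle}}{\prod_{j=1}^{\ell-1}(u_{w_j}-u_{w_{j+1}})}.\]
\end{lemma}
\begin{proof}
Expand the determinant in Lemma~\ref{lem:det}, and group the permutations of $[\ell]$ by the set partition formed by their cycles. The exponentials and the extraction of the coefficient factor over the blocks. Comparing with \eqref{eq:components}, we obtain
\[\Phi(\mu)=(-1)^{\ell-1}e^{\beta\sum_i\binom{\mu_i}2}\sum_\gamma[z^{\mu-1}]\,e^{L(z)}\prod_{i=1}^\ell\frac1{z_{\gamma(i)}-q_iz_i},\]
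where $\gamma$ ranges over the $\ell$-cycles on $[\ell]$. The product has degree $-\ell$ and $z^{\mu-1}$ has degree $m-\ell$, so we may replace $e^L$ by $L^m/m!$. The key observation is that, for every $\gamma$,
\[L(z)=\sum_i(z_{\gamma(i)}-q_iz_i).\]
Use this identity for one factor of $L^m$. Its $i$-th term cancels one denominator and leaves a product along a path $w$, where $w_\ell=i$ and $w_{j+1}=\gamma(w_j)$. Each ordering $w$ arises from exactly one pair $(\gamma,i)$. By homogeneity again, the remaining factor $L^{m-1}/m!$ may be replaced by $e^L/m$. Thus
\[\Phi(\mu)=\frac1m\,e^{\beta\sum_i\binom{\mu_i}2}\sum_w[z^{\mu-1}]\,e^{L(z)}\prod_{j=1}^{\ell-1}\frac1{q_{w_j}z_{w_j}-z_{w_{j+1}}}.\]

In the term indexed by $w$, substitute $z_{w_j}=Q_{j-1}u_{w_j}$. Then $L(z)=\langle u,x^w\rangle$, and the $j$-th denominator becomes $Q_j(u_{w_j}-u_{w_{j+1}})$. The change from $[z^{\mu-1}]$ to $[u^{\mu-1}]$ and the constants in the denominators together contribute the factor
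\[\prod_{j=1}^\ell Q_{j-1}^{-(\mu_{w_j}-1)}\prod_{j=1}^{\ell-1}Q_j^{-1}=\prod_{j=1}^\ell Q_{j-1}^{-\mu_{w_j}}=e^{\beta\sum_{i<j}\mu_i\mu_j},\]
which does not depend on $w$. Since $\sum_i\binom{\mu_i}2+\sum_{i<j}\mu_i\mu_j=\binom m2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
For $I\subseteq[\ell]$, write $x(I)=\sum_{i\in I}x_i$ and $\mu(I)=\sum_{i\in I}\mu_i$. Consider the polytope
\[B=\big\{x\in\mathbb R^\ell:\ x([\ell])=1-e^{-\beta m},\ \ x(I)\le1-e^{-\beta\mu(I)}\text{ for all }I\subseteq[\ell]\big\},\]
with the measure $dx=dx_1\cdots dx_{\ell-1}$ (a unit mass if $\ell=1$). We use Brion's formula \cite{Bri88} in the following form (see also \cite{Pos09}). Suppose that, at each vertex $v$ of a simple polytope, the edges point along vectors $e_{v,1},\dots,e_{v,d}$ that span a parallelepiped of unit volume. Then, for generic $u$, the integral of $e^{\langle u,x\rangle}$ over the polytope equals
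\[\sum_v\frac{e^{\langle u,v\rangle}}{\prod_j\langle-u,e_{v,j}\rangle}.\]

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function $I\mapsto1-e^{-\beta\mu(I)}$ is submodular, so by Edmonds' theorem \cite{Edm70} the vertices of $B$ are the points $x^w$. In particular, $B$ lies in the positive orthant. The submodular inequality is strict for incomparable sets, so the sets whose constraints are tight at any given point form a chain. At $x^w$, this is the chain of initial segments of $w$. Hence $B$ is simple, and its edges at $x^w$ point along the vectors $\mathbf e_{w_{j+1}}-\mathbf e_{w_j}$, where the $\mathbf e_i$ are the standard basis vectors. These vectors form a basis of the lattice of integer vectors with sum zero.

By Brion's formula, the sum in Lemma~\ref{lem:paths} is therefore the entire function $\int_Be^{\langle u,x\rangle}dx$. Taking its Taylor coefficient, we find that
\begin{equation}\label{eq:polytope}
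e^{-\beta\binom m2}\Phi(\mu)=\frac1m\int_B\prod_{i=1}^\ell\frac{x_i^{\mu_i-1}}{(\mu_i-1)!}\,dx.
\end{equation}
The sums of the coordinates of $Y$ over the cycles of $\sigma$ have the Dirichlet density $(m-1)!\prod_iy_i^{\mu_i-1}/(\mu_i-1)!$, and the invariant sets of $\sigma$ are the unions of its cycles. Substituting $x=(1-e^{-\beta m})y$ shows that the right hand side of \eqref{eq:polytope} equals $(1-e^{-\beta m})^{m-1}R_\beta(\sigma)/m!$. The left hand side is the probability in the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complex}}\label{sec:complex}
We parametrize $B$ by a box that does not depend on $\beta$. The parametrization is modelled on the shadow construction of Beiglb\"ock and Juillet \cite{BJ16}.

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
Let $g$ be a strictly decreasing, piecewise continuous function on $[0,m]$, and let $\bar g(y)=\int_0^yg$. Define $B_g(\mu)$ in the same way as $B$, with $\bar g(y)$ in place of $1-e^{-\beta y}$. Suppose that $\ell\ge2$. The function
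\[\xi(s)=\bar g(s+\mu_1)-\bar g(s),\qquad0\le s\le m-\mu_1,\]
is strictly decreasing, and its range contains the first coordinate of every point of $B_g(\mu)$. Let $I\subseteq\{2,\dots,\ell\}$ and $y=\mu(I)$. On the slice $x_1=\xi(s)$, the constraints for $I$ and $I\cup\{1\}$ together say that
\[x(I)\le\min\{\bar g(y),\ \bar g(y+\mu_1)-\xi(s)\}.\]
The first term is the minimum exactly when $\xi(s)\le\xi(y)$, that is, when $y\le s$. So the minimum equals $\int_0^yg_s$, where
\[g_s(y)=\begin{cases}g(y)&\text{if }y<s,\\ g(y+\mu_1)&\text{if }y\ge s.\end{cases}\]
The slice is therefore $B_{g_s}(\mu_2,\dots,\mu_\ell)$, and $g_s$ is again strictly decreasing. Moreover, $|\xi'(s)|=g(s)-g(s+\mu_1)$ at all but finitely many $s$. By induction on $\ell$, for every continuous $P$,
\[\int_{B_g(\mu)}P(x)\,dx=\int P\Big(\int_{J_1}g,\dots,\int_{J_\ell}g\Big)\prod_{i=1}^{\ell-1}\big(g(y_i)-g(y_i')\big)\,ds_1\cdots ds_{\ell-1}.\]
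Here $s_i$ ranges over $[0,m-\mu_1-\dots-\mu_i]$. The sets $J_i\subseteq[0,m]$ and the points $y_i<y_i'$ of $[0,m]$ depend on $s$ and $\mu$, but not on $g$.

Now take $g(y)=\beta e^{-\beta y}$, so that $B_g(\mu)=B$ and
\[\int_{J_i}g=\beta\int_{J_i}e^{-\beta y}\,dy,\qquad g(y_i)-g(y_i')=\beta^2\int_{y_i}^{y_i'}e^{-\beta y}\,dy.\]
The integrand in \eqref{eq:polytope} is a positive multiple of a monomial of degree $m-\ell$. Products and mixtures of Laplace transforms of positive measures are again such transforms. Hence there is a finite positive measure $\omega$, compactly supported and independent of $\beta$, such that
\[\Phi_\sigma(\beta)=\beta^{m+\ell-2}M(\beta),\qquad M(z)=\int e^{zy}\,\omega(dy).\]
Both sides are entire, so the identity holds for all complex $\beta$.

By comparing signs of permutations, $h_r(\sigma)=0$ unless $r\equiv m+\ell\pmod2$. So $M$ is even. It is also convex on the real line, and hence nondecreasing on $[0,\infty)$. For $|\operatorname{Re}z|\le a$ we conclude that $|M(z)|\le M(\operatorname{Re}z)\le M(a)$, which proves the lemma.
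\end{proof}

\end{document}
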